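\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Production of genuine entangled states of $N$ atomic qubits by one photon in a nearly minimal number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study optical schemes in which one photon in $M$ modes interacts dispersively, and only once, with each of $N$ atomic qubits. A detector click followed by single-qubit rotations must leave the atoms in a prescribed state with certainty. We characterize the states that can be produced in this way. For large $N$, all but a vanishing fraction of states need at most $2^{\lceil N/2\rceil+2}$ modes. This is a quadratic saving over single-photon schemes with $2^N$ modes, and it is optimal within a factor of four (eight for odd $N$). For every stabilizer state we find the minimal number of modes exactly. We also prove that some states need at least $c\,2^N/N^6$ modes, so the saving cannot extend to all states. For four atoms, four modes produce every state without pairwise entanglement, including the Higuchi-Sudbery state.
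\end{abstract}

\maketitle

\section{Introduction}

Entanglement among many qubits is the resource behind quantum secret sharing \cite{hill} and one-way quantum computing \cite{raus}. Atoms in separate optical cavities can store it, but they do not interact, so it has to be delivered by light. A single photon that visits each cavity once is an economical carrier. It has to survive only one passage per atom, and its arrival at a detector certifies that it was not lost. The remaining cost is the number of paths, polarizations or time bins that must be kept coherent, that is, the number of optical modes.

Liu and Kuang \cite{liu} showed that a photon in the two arms of a Mach-Zehnder (MZ) interferometer, coupled dispersively to the atoms \cite{hua}, produces deterministically a genuine entangled state (GES) of four qubits. Pauli operators turn it into a basis of sixteen GESs. Cavity schemes are also known for GHZ, $W$ and cluster states \cite{lee}. Single-photon schemes for more general families use $2^N$ modes, one for each bit string. Propp {\it et al.} \cite{propp} prepare $N$ qubits in this way, and Cai {\it et al.} \cite{cai} have extended the method to arbitrary graph states. Their protocols serve a receiver who does not know the target, whereas here, as in Ref.~\cite{liu}, the optics may be adapted to it. On the other hand, Sch\"on {\it et al.} \cite{schon} proved that an ancilla capable of an arbitrary interaction with each qubit in turn needs a dimension equal only to the largest Schmidt rank along the chain. Li, Economou and Barnes \cite{li} found the corresponding number of emitters for photonic graph states. These constructions either swap a qubit out of the ancilla or measure and reset part of it on the way. A dispersively coupled photon can do neither, since it acts only as a control and is destroyed when detected. Restricted interactions have been treated numerically \cite{saberi}, but to our knowledge the number of modes that such a photon needs has not been determined.

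The aim of this paper is to find this number. We show that mixing the modes between the cavities lowers it to order $2^{N/2}$ for a typical state, we compute it exactly for all stabilizer states, and we prove that in the worst case it remains $2^N$ up to a polynomial factor. These results are Eqs.~(\ref{typical}), (\ref{stab}) and (\ref{worst}). Section II describes the model and characterizes the states it produces. Section III treats four atoms, and Sec.~IV treats $N$ atoms. The last section contains remarks and open questions.

\section{Theoretical model}

We consider $N\ge2$ atomic qubits in separate cavities, numbered in the order in which the photon meets them. This order is fixed throughout. The photon occupies $M$ modes $\ket{m}$ and runs through the sequence
\begin{equation}
V_0\to\text{cavity }1\to V_1\to\cdots\to\text{cavity }N\to V_N ,
\end{equation}
after which its mode is detected. Each $V_k$ is an $M\times M$ unitary, which can be built from beam splitters and phase shifters \cite{reck}. A dispersive interaction does not change the mode of the photon. The passage through cavity $k$ therefore has the form
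\begin{equation}
\ket{\mathrm{in}}_k\ket{m}\to\ket{\alpha_{km}}_k\ket{m},
\label{pass}
\end{equation}
where $\ket{\alpha_{km}}$ is a normalized state of atom $k$. The scheme of Ref.~\cite{liu} has $N=4$, $M=2$ and $V_1=V_2=V_3=I$.

In that scheme one polarization applies $\exp(-i\phi\proj{0})$ to the atom and the other applies $\exp(-i\phi\proj{1})$. For $\phi=\pi/2$ these operators take $(\ket0+\ket1)/\sqrt2$ to orthogonal states. By assigning a polarization to each mode we can thus choose every $\ket{\alpha_{km}}$ from one orthonormal basis of atom $k$. A final rotation of the atom makes this basis arbitrary. We call this the binary coupling.

General states $\ket{\alpha_{km}}$ are obtained with time-bin modes and $\phi=\pi$, for which the photon applies the Pauli operator $Z$ \cite{dua}. One rotates the atom by $R^\dagger$ just before bin $m$ and by $R$ just after it. The rotations cancel if the bin is empty and give $RZR^\dagger$ otherwise. A suitable $R$ yields any desired state, up to a phase that is absorbed in $V_k$. All our lower bounds allow general $\ket{\alpha_{km}}$.

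The scheme produces $\ket\psi$ deterministically if the state before detection is
\begin{equation}
\sum_{j=1}^M\sqrt{p_j}\,U_j\ket\psi\otimes\ket j ,
\label{out}
\end{equation}
where each $U_j$ is a product of single-qubit unitaries. A click in mode $j$ is then corrected by $U_j^\dagger$. We write $M_{\min}(\psi)$ for the least $M$ for which this is possible.

To characterize $M_{\min}$ we introduce the uncorrected atomic state
\begin{equation}
\sigma=\sum_{j=1}^M p_j\,U_j\proj\psi U_j^\dagger .
\label{sigma}
\end{equation}
Let $\sigma_k$ and $\rho_k$ be the reduced states of the first $k$ atoms in $\sigma$ and in $\ket\psi$, with $\sigma_0=\rho_0=1$. Just before cavity $k$, the photon and the first $k-1$ atoms are in some state $\sum_m\ket{x_{km}}\ket m$. The $\ket{x_{km}}$ are unnormalized, and they are numbers when $k=1$. Nothing acts on the first $k$ atoms after cavity $k$, so Eq.~(\ref{pass}) gives
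\begin{equation}
\sigma_k=\sum_{m=1}^M\proj{x_{km}}\otimes\proj{\alpha_{km}}
\label{crit}
\end{equation}
for $k=1,\dots,N$. We call a summand of this form a product term.

Conversely, suppose that a mixture (\ref{sigma}) satisfies Eq.~(\ref{crit}) for every $k$. Assume that before $V_{k-1}$ the photon purifies $\sigma_{k-1}$, which is trivially true for $k=1$. The vector $\sum_m\ket{x_{km}}\ket m$ is another purification of $\sigma_{k-1}$ by the same $M$ modes. Hence some unitary $V_{k-1}$ converts the first purification into the second \cite{hjw}, and after cavity $k$ the photon purifies $\sigma_k$. At the end it purifies $\sigma$, and a suitable $V_N$ gives Eq.~(\ref{out}). We have proved the following criterion.

{\it $M_{\min}(\psi)\le M$ if and only if there is a mixture (\ref{sigma}) for which every $\sigma_k$ is a sum of at most $M$ product terms.}

Since $\sigma_k$ is a mixture of unitary images of $\rho_k$, a first consequence is
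\begin{equation}
M_{\min}(\psi)\ge\max_k\,\mathrm{rank}\,\rho_k .
\label{rank}
\end{equation}
This bound holds for arbitrary interactions as well \cite{schon}.

For an upper bound, write $\ket\psi=\sum_z\ket{\psi_z}\ket z$, where $z$ runs over the bit strings of the last $N-s$ atoms. Let the $U_j$ be the $2^{N-s}$ products of $Z$ operators on these atoms, with equal weights. Then $\sigma=\sum_z\proj{\psi_z}\otimes\proj z$. For $k>s$ the state $\sigma_k$ is a sum of $2^{N-s}$ product terms, while for $k\le s$ it equals $\rho_k$. Therefore, if each of $\rho_1,\dots,\rho_s$ is a sum of at most $L$ product terms,
\begin{equation}
M_{\min}(\psi)\le\max(L,2^{N-s}).
\label{upper}
\end{equation}
Here the last $N-s$ atoms copy the bits of the mode label, which is then erased, as in Ref.~\cite{propp}. Taking $s=1$ and $L=2$ gives $M_{\min}(\psi)\le2^{N-1}$ for every state.

\section{Genuine entangled states of four atoms from four modes}

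In this section we apply the criterion to four atoms. The state produced in Ref.~\cite{liu} can be written as $(\ket{y_+}^{\otimes4}+\ket{y_-}^{\otimes4})/\sqrt2$, with $\ket{y_\pm}=(\ket0\pm i\ket1)/\sqrt2$. The sixteen GESs found there are thus all locally equivalent to the GHZ state. They were called genuine because they are entangled across every bipartition while the concurrence of any two atoms vanishes \cite{liu,yeo}.

Let $\ket\psi$ be any four-qubit state in which atoms 1 and 2 have zero concurrence. Then $\rho_2$ is a sum of at most four product terms \cite{woo}. Equation~(\ref{upper}) with $s=2$ gives
\begin{equation}
M_{\min}(\psi)\le4 ,
\end{equation}
and Eq.~(\ref{rank}) gives equality when $\rho_2$ has full rank. Hence four modes produce deterministically every GES in the above sense.

As an example we take the Higuchi-Sudbery state \cite{hs}, which has the largest average two-qubit entropy of all four-qubit states \cite{lewis}:
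\begin{align}
\ket{\mathrm{HS}}=\frac1{\sqrt6}\big[&\ket{0011}+\ket{1100}+e^{2\pi i/3}(\ket{1010}+\ket{0101})\nonumber\\
&+e^{4\pi i/3}(\ket{1001}+\ket{0110})\big].
\end{align}
Its $\rho_2$ has eigenvalue $1/2$ on the singlet and $1/6$ on the triplet. If $\mathbf n_1,\dots,\mathbf n_4$ are Bloch vectors forming a regular tetrahedron, then
\begin{align}
\rho_2&=\frac14\Big[I-\frac13(X\otimes X+Y\otimes Y+Z\otimes Z)\Big]\nonumber\\
&=\frac14\sum_{m=1}^4\proj{\mathbf n_m}\otimes\proj{-\mathbf n_m},
\end{align}
so $M_{\min}(\mathrm{HS})=4$.

The scheme can be read off from this decomposition. The photon is split equally among four modes, and mode $m$ leaves atoms 1 and 2 in $\ket{\mathbf n_m,-\mathbf n_m}$. The modes are then mixed by the unitary defined by $\ket{\psi_z}=\frac12\sum_m(V_2)_{zm}\ket{\mathbf n_m,-\mathbf n_m}$. Atoms 3 and 4 copy the two bits of the new label $z$, and $V_4$ applies a Hadamard transformation to each bit. A click in mode $(j_1,j_2)$ is corrected by $Z_3^{j_1}Z_4^{j_2}$.

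Pauwels and G\"uhne \cite{pg} have found an orthonormal basis of sixteen states locally equivalent to $\ket{\mathrm{HS}}$. Changing the final rotations produces any member of this genuine entangled-state representation with the same four modes.

\section{Entangled states of $N$ atomic qubits}

We first consider a typical state, drawn from the Haar measure. Such a state is almost surely entangled across every bipartition. In the MZ geometry, where $V_1=\dots=V_{N-1}=I$, every output is a superposition of $M$ product states. These superpositions depend on at most $M(N+1)$ complex parameters, so almost every state would need $M\ge2^N/(N+1)$. We now show that intermediate mixing reduces this to order $2^{N/2}$.

Suppose that $\lambda I\le\rho_k\le3\lambda I$ for some $\lambda>0$, and write $\rho_k$ in blocks of size $d=2^{k-1}$ with respect to atom $k$:
\begin{equation}
\rho_k=\begin{pmatrix}A_0&B\\B^\dagger&A_1\end{pmatrix}.
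\end{equation}
Then $A_0,A_1\ge\lambda I$ and $\|B\|\le\|\rho_k-2\lambda I\|\le\lambda$. Such matrices are known to be separable \cite{gb,john}, but we also need to count the terms. Replacing each singular value $\cos\theta$ of $B/\lambda$ by $e^{\pm i\theta}$ gives unitaries $Q_\pm$ with $B=\lambda(Q_++Q_-)/2$. Hence
\begin{equation}
\rho_k=\begin{pmatrix}A_0-\lambda I&0\\0&A_1-\lambda I\end{pmatrix}
+\frac\lambda2\sum_\pm\begin{pmatrix}I&Q_\pm\\Q_\pm^\dagger&I\end{pmatrix}.
\end{equation}
The first matrix is a sum of at most $2d$ product terms. Each of the other two is a sum of $d$ product terms, built from the vectors $\ket v(\ket0+e^{-i\beta}\ket1)$, where $\ket v$ runs over an orthonormal eigenbasis of $Q_\pm$ and $e^{i\beta}$ is its eigenvalue. Thus $4d=2^{k+1}$ terms suffice. The hypothesis on the spectrum survives a partial trace, with a rescaled $\lambda$. By Eq.~(\ref{upper}),
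\begin{equation}
M_{\min}(\psi)\le\max(2^{s+1},2^{N-s})
\label{cond}
\end{equation}
whenever the largest eigenvalue of $\rho_s$ is at most three times the smallest.

For a Haar-random state, $\rho_s$ is proportional to $GG^\dagger$, where $G$ is a $2^s\times2^{N-s}$ matrix of independent centered complex Gaussian entries of variance $2^{s-N}$. We choose $s=\lfloor N/2\rfloor-2$. The ratio $r$ of the two dimensions is then $1/16$ for even $N$ and $1/32$ for odd $N$. At fixed $r$, the extreme singular values of $G$ converge in probability to $1\pm\sqrt r$ \cite{bai}. The limiting ratio of the extreme eigenvalues of $\rho_s$ is therefore at most $(5/3)^2<3$. The singular values are $1$-Lipschitz functions of $G$ in the Hilbert-Schmidt norm, so a fixed deviation from their medians has probability exponentially small in $2^{N-s}$ \cite{ver}. Moreover, $\rho_{\lfloor N/2\rfloor}$ has full rank almost surely. Equations~(\ref{rank}) and (\ref{cond}) now give our first main result. {\it There is a constant $c>0$ such that, for all large $N$,}
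\begin{equation}
2^{\lfloor N/2\rfloor}\le M_{\min}(\psi)\le2^{\lceil N/2\rceil+2}
\label{typical}
\end{equation}
{\it except on a set of states of Haar measure at most $\exp(-c\,2^{N/2})$.} For typical states, one dispersive passage per atom is thus within a constant factor of the best sequential scheme with arbitrary interactions.

We next turn to stabilizer states, for which the rank bound can be far from the truth. Let $S_k=S(\rho_k)$ be the von Neumann entropy in bits, and define its total rise along the chain,
\begin{equation}
a(\psi)=\sum_{k=1}^N\max(0,S_k-S_{k-1})=\frac12\sum_{k=1}^N|S_k-S_{k-1}|.
\end{equation}
The two expressions agree because $S_0=S_N=0$. The conditional entropy $S(\sigma_k)-S(\sigma_{k-1})$ is concave in $\sigma_k$ and invariant under local unitaries. Applying concavity to Eq.~(\ref{sigma}) shows that it is at least $S_k-S_{k-1}$. Applying concavity to Eq.~(\ref{crit}) shows that it is nonnegative. We sum over $k$ and use $S(\sigma)\le\log_2M$ to obtain, for every state,
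\begin{equation}
M_{\min}(\psi)\ge2^{a(\psi)} .
\label{entropy}
\end{equation}
A similar entropy count was used in Ref.~\cite{gpw} for the erasure of correlations by random local unitaries.

To attain this bound for a stabilizer state we use the echelon form of its stabilizer group $\mathcal G$ \cite{ap,li}. Let $\mathcal G_k$ be the subgroup acting trivially beyond atom $k$. Then $\rho_k=2^{-k}\sum_{g\in\mathcal G_k}g$ and $S_k=k-\log_2|\mathcal G_k|$. The coset of $g\in\mathcal G_k$ modulo $\mathcal G_{k-1}$ is determined by its Pauli factor on atom $k$. Hence $|\mathcal G_k|/|\mathcal G_{k-1}|$ is $1$, $2$ or $4$, and $S_k-S_{k-1}$ is $1$, $0$ or $-1$, respectively. In particular, $a=a(\psi)$ is the number of $k$ with $\mathcal G_k=\mathcal G_{k-1}$, and $a\le\lfloor N/2\rfloor$.

For each of the other $N-a$ values of $k$, choose exactly one $g_k\in\mathcal G_k\setminus\mathcal G_{k-1}$. These operators end on different atoms, so they are independent and generate a group $\mathcal T$ of order $2^{N-a}$. Complete them to a generating set of $\mathcal G$. The $2^a$ choices of signs for the added generators define $2^a$ orthogonal states, each obtained from $\ket\psi$ by a product of Pauli operators. Their uniform mixture is $\sigma=2^{-N}\sum_{g\in\mathcal T}g$. Its reduced states are
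\begin{equation}
\sigma_k=2^{-k}\sum_{g\in\mathcal T_k}g ,
\end{equation}
where $\mathcal T_k$ is generated by the chosen $g_l$ with $l\le k$. The rank of $\sigma_k$ is $2^k/|\mathcal T_k|\le2^a$. Among these generators only $g_k$ can act on atom $k$. Therefore $\sigma_k$ commutes with the factor of $g_k$ on that atom, or with $Z_k$ if no $g_k$ was chosen. Diagonalizing $\sigma_k$ together with this single-qubit Pauli operator gives at most $2^a$ product terms, with all $\ket{\alpha_{km}}$ in one basis. The criterion of Sec.~II yields our second main result. {\it For every stabilizer state,}
\begin{equation}
M_{\min}(\psi)=2^{a(\psi)}\le2^{\lfloor N/2\rfloor},
\label{stab}
\end{equation}
{\it and the minimum is attained with the binary coupling and Pauli corrections.}

The GHZ state has $a=1$, which recovers the two modes of Ref.~\cite{liu}. A linear cluster state traversed from end to end also has $a=1$. If $N$ is even and its vertices are visited in the order $1,3,2,5,4,\dots,N$, the entropies are $1,2,1,2,\dots,1,0$. It then needs exactly $2^{N/2}$ modes, although no $\rho_k$ has rank above four.

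We then ask whether order $2^{N/2}$ modes suffice for every state. Equation~(\ref{entropy}) cannot rule this out, since $a(\psi)\le N/2$. It charges one bit for each unit drop of the entropy, and the entropy cannot drop at every atom. We therefore superpose branches whose entropies drop at different atoms.

Put $n=N-\lceil\log_2N\rceil$, and let $\ket{f_1},\dots,\ket{f_n}$ be orthonormal states of the last $N-n$ atoms. With $\ket{\zeta_l}$ a normalized state of the first $l$ atoms, we define
\begin{equation}
\ket\psi=\frac1{\sqrt n}\sum_{l=1}^n\ket{\zeta_l}\ket0^{\otimes(n-l)}\ket{f_l}.
\label{hard}
\end{equation}
Let $\omega_{l,k}$ be the reduced state of the first $k$ atoms in $\ket{\zeta_l}\ket0^{\otimes(n-l)}$. For $k\le n$ we have
\begin{equation}
\rho_k=\frac1n\sum_{l=1}^n\omega_{l,k},\qquad\omega_{k,k}=\proj{\zeta_k}.
\label{branches}
\end{equation}
For single-qubit unitaries $w_1,\dots,w_k$, write $W=w_1\otimes\dots\otimes w_k$ and $W'=w_1\otimes\dots\otimes w_{k-1}$, with $W'=1$ if $k=1$. We define a $2\times2$ matrix $T$ and numbers $y_l\ge0$ by
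\begin{align}
T_{uv}&=\bra{\zeta_k}\big(W'\otimes\ket u\bra v\big)\ket{\zeta_k},\\
y_l^2&=\bra{\zeta_k}\big(W'\omega_{l,k-1}W'^\dagger\otimes I\big)\ket{\zeta_k}.
\end{align}
Expanding $\ket{\zeta_k}=\ket{\xi_0}\ket0+\ket{\xi_1}\ket1$ gives
\begin{equation}
y_k^2=\sum_{u,v}|\bra{\xi_u}W'\ket{\xi_v}|^2=\|T\|_2^2,
\label{own}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Let $\tau$ denote the trace divided by the dimension. We claim that the $\ket{\zeta_l}$ can be chosen so that, for all $k\le n$ and all $w_1,\dots,w_k$,
\begin{align}
|\bra{\zeta_k}W\ket{\zeta_k}-\tau(W)|&\le\epsilon_k,\label{e1}\\
\|T-\tau(W')I/2\|_2&\le\epsilon_k,\label{e2}\\
y_l&\le\epsilon_k\quad(l\ne k).\label{e3}
\end{align}
Here $\epsilon_k=Cn2^{-k/2}$ with an absolute constant $C$.

The claim follows from the usual net and concentration argument \cite{hlw}. Draw the $\ket{\zeta_l}$ independently from the Haar measure. L\'evy's lemma \cite{ver} states that a real $2$-Lipschitz function on the unit sphere of $\mathbb C^D$ differs from its mean by more than $t$ with probability at most $2e^{-c_0Dt^2}$, where $c_0>0$ is absolute. The real and imaginary parts of $\bra{\zeta_k}W\ket{\zeta_k}$ and of $T_{uv}$ are such functions of $\ket{\zeta_k}$, and the means of these two quantities are $\tau(W)$ and $\tau(W')\delta_{uv}/2$. For $l\ne k$ and fixed $\ket{\zeta_l}$, the function
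\[
y_l=\big\|(\omega_{l,k-1}^{1/2}W'^\dagger\otimes I)\ket{\zeta_k}\big\|
\]
is $1$-Lipschitz and has mean square $2^{1-k}$.

Now restrict each $w_i$ to a net in $U(2)$ of accuracy $2^{-n}/n$ in operator norm. Such a net has $O(n^42^{4n})$ points, so only $e^{O(n^2)}$ functions have to be controlled, counting all $k$ and $l$. For $t=C_1n2^{-k/2}$, each deviates by more than $t$ with probability at most $2e^{-c_0C_1^2n^2}$. If $C_1$ is large enough, there is a choice of the $\ket{\zeta_l}$ for which none does. Passing from the net to arbitrary $w_i$ changes $W$ and $W'$ by at most $2^{-n}$ in norm. It therefore changes each function, and also $\tau(W)$ and $\tau(W')$, by at most $2^{-n}$. This proves Eqs.~(\ref{e1})--(\ref{e3}).

Consider any deterministic scheme for the resulting state (\ref{hard}). Since $\proj{\alpha_{km}}\le I$, Eq.~(\ref{crit}) implies the reduction inequality \cite{hor}
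\begin{equation}
\sigma_k\le\sigma_{k-1}\otimes I .
\label{red}
\end{equation}
Let $U_i^{(k)}$ consist of the first $k$ factors of $U_i$. We take the expectation value of Eq.~(\ref{red}) in $U_i^{(k)}\ket{\zeta_k}$ and average over $i$ with weights $p_i$. We insert Eq.~(\ref{branches}) on both sides and keep only the branch $l=k$ on the left. With Eqs.~(\ref{own}) and (\ref{e3}) this gives
\begin{equation}
\sum_{i,j}p_ip_j|\bra{\zeta_k}W\ket{\zeta_k}|^2\le\sum_{i,j}p_ip_j\|T\|_2^2+n\epsilon_k^2,
\label{test}
\end{equation}
where $W=U_i^{(k)\dagger}U_j^{(k)}$ and $T$ is evaluated at this $W$. Define
\begin{equation}
b_k=\Big[\sum_{i,j}p_ip_j\big|\tau\big(U_i^{(k)\dagger}U_j^{(k)}\big)\big|^2\Big]^{1/2},\qquad b_0=1 .
\end{equation}
Taking the square root of Eq.~(\ref{test}), and using Eqs.~(\ref{e1}) and (\ref{e2}) with the triangle inequality, we find
\begin{equation}
b_k-\epsilon_k\le\frac{b_{k-1}}{\sqrt2}+\epsilon_k+\sqrt n\,\epsilon_k .
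\end{equation}
Thus $2^{k/2}b_k$ grows by at most $3Cn^{3/2}$ at each step, and $2^{n/2}b_n\le1+3Cn^{5/2}$. The terms with $i=j$ alone give $b_n^2\ge\sum_jp_j^2\ge1/M$. Since $2^n\ge2^N/(2N)$, we arrive at our third main result. {\it There is a constant $c>0$ such that for every $N$ some state satisfies}
\begin{equation}
M_{\min}(\psi)\ge c\,\frac{2^N}{N^6}.
\label{worst}
\end{equation}
The universal bound $2^{N-1}$ is therefore optimal up to a polynomial factor. All parameters in Eqs.~(\ref{sigma}) and (\ref{crit}) range over compact sets, so the states with $M_{\min}\le M$ form a closed set. Hence Eq.~(\ref{worst}) holds on a nonempty open set, which includes states entangled across every bipartition.

Finally, we discuss imperfections. Only one photon has to be detected. A detector efficiency $\eta$ therefore reduces the success probability to $\eta$ and leaves the heralded state unchanged. Losses that depend neither on the mode nor on the atomic state act in the same way.

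The bound (\ref{entropy}) is stable under errors in the output. Suppose that each corrected output is only within trace distance $\delta$ of a stabilizer state $\ket\psi$. Each single-qubit conditional entropy then changes by at most $\kappa=2\delta+(1+\delta)h\big(\delta/(1+\delta)\big)$, where $h$ is the binary entropy \cite{winter}. The derivation of Eq.~(\ref{entropy}) still gives $\log_2M\ge(1-\kappa)a(\psi)$, with $\kappa$ independent of $N$.

The saving for typical states also survives, in approximate form, if only the binary coupling is available. For $s\le N/2$, the construction behind Eq.~(\ref{upper}) produces every state with $\rho_s=I/2^s$ using this coupling and $M=2^{N-s}$ modes. Flattening the Schmidt coefficients of $\ket\psi$ gives such a state. Its fidelity with $\ket\psi$ is $2^{-s}(\Tr\sqrt{\rho_s})^2\ge(2^s\Tr\rho_s^2)^{-1}$, by H\"older's inequality. The Haar average of $\Tr\rho_s^2$ is $(2^s+2^{N-s})/(2^N+1)$ \cite{lub}. By Jensen's inequality the mean fidelity is at least $(1+2^N/M^2)^{-1}$.

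\section{Concluding remarks}

We have characterized the atomic states that one photon can produce deterministically with a single dispersive passage through each cavity. For four atoms, going from two modes to four extends the reach of the scheme of Ref.~\cite{liu} from the GHZ state to every state without pairwise entanglement. For $N$ atoms, typical states need order $2^{N/2}$ modes, and the hardest states need $2^N$ up to a polynomial factor. For stabilizer states the exact cost is set by the total rise of the entanglement entropy along the chain, whereas with arbitrary interactions it is set by the maximum of that entropy.

The lower bounds apply to any $M$-level carrier that acts on each atom once, as a control, and is measured only at the end. They do not apply to repeated passages or to exchange interactions. The hard states were obtained by a random construction, and Eq.~(\ref{worst}) was proved for exact production in a given order of the cavities. We do not know whether it persists for approximate production, or when the order may be chosen to suit the target. The best constant in Eq.~(\ref{typical}) also remains open.

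\end{document}
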